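\documentclass{elsart}
\usepackage{amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{A Norm Compression Inequality for $3\times3$ Block Matrices and
Multiplicativity of the Maximal Output Purity of All Qutrit Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A=[A_{ij}]$ and $B=[B_{ij}]$ be positive semidefinite $3\times3$ block matrices,
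each with square blocks of equal size, and write $A[x]=\sum_{i,j}\bar x_ix_jA_{ij}$ for $x\in\C^3$.
We prove the sharp Schatten 2-norm inequality
$$
\Big\|\sum_{i,j}A_{ij}\otimes B_{ij}\Big\|_2\le
\max_{|x|=1}\|A[x]\|_2\;\sup\sum_k\|B[x_k]\|_2,
$$
where the supremum runs over all finite families with $\sum_kx_kx_k^*=\id$.
It follows that
$$
\|\Phi\otimes\Psi\|_{1\to2}=\|\Phi\|_{1\to2}\,\|\Psi\|_{1\to2}
$$
for every completely positive map $\Phi$ with three-dimensional input and every completely positive map $\Psi$.
Thus the minimum output R\'enyi entropy of order 2 is additive for all qutrit channels,
although additivity is known to fail in this class at every order above $4.79$.
In arbitrary dimensions, no input of Schmidt rank at most three can violate multiplicativity of the $1\to2$ norm.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
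\section{Introduction\label{sec:intro}}

In \cite{king03}, King compared the Schatten $q$-norm of a positive semidefinite (PSD) $2\times2$ block matrix
$A=[A_{ij}]$ with the norms of its blocks, and Audenaert \cite{aud06} found the sharp bound on the other side.
Together their results read
\be\label{old}
\|A_{11}\|_q^q+\|A_{22}\|_q^q+(2^q-2)\|A_{12}\|_q^q\;\le\;\|A\|_q^q\;\le\;
\big\|\,(\|A_{ij}\|_q)_{i,j}\big\|_q^q
\ee
for $q\ge2$, with both inequalities reversed for $1\le q\le2$.

A main motivation for these \textit{norm compression inequalities} was a problem in quantum information theory.
For a completely positive (CP) map $\Phi$ between matrix algebras, put
$$
\nu_q(\Phi)=\|\Phi\|_{1\to q}=\max_{|x|=1}\|\Phi(xx^*)\|_q.
$$
Amosov, Holevo and Werner \cite{ahw} asked whether
\be\label{mult}
\nu_q(\Phi\otimes\Psi)=\nu_q(\Phi)\,\nu_q(\Psi).
\ee
For channels, that is, trace preserving CP maps, (\ref{mult}) is the additivity of the minimum output R\'enyi entropy
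of order $q$, and the limit $q\to1$ corresponds to the von Neumann entropy.
The number $\nu_2(\Phi)^2$ is the largest purity $\trace\omega^2$ of an output $\omega$.

In high dimensions (\ref{mult}) fails for every $q>1$ \cite{hw}, and so does additivity of the von Neumann entropy
\cite{hastings}. The question has therefore become in which dimensions these properties hold.
For qubit channels, King \cite{king02} proved (\ref{mult}) at $q=2$, and King and Koldan \cite{kk} proved it for $q\ge4$.
Additivity of the von Neumann entropy has recently been established for qubit channels, and more generally whenever the
output or the input of one of the channels is a qubit; see \cite{wu,af,zw} and the references there.
On the other side, there are now counterexamples for the von Neumann entropy on five qubits \cite{fang,clw}.

Dimension three is the first open case \cite{wu,zw}, and it differs from dimension two in an essential way.
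The Werner--Holevo channel \cite{wh} acts on a qutrit and violates (\ref{mult}) for $q>4.79$.
No argument that works for all $q$, or for all integer $q$, can therefore cover all qutrit channels.
The positive results in this dimension concern special families.
They include entrywise positive maps at integer $q$ \cite{kr,knr}, a class treated by Fukuda at $q=2$ and $q\ge4$
\cite{fukuda}, and, for the von Neumann entropy, phase covariant channels \cite{wu} and channels whose outputs on
pure states have rank at most two \cite{zw}.
Fukuda pointed out that even at $q=2$ it was not known whether there is a counterexample of low dimension.
To our knowledge, (\ref{mult}) has not previously been proved for all qutrit channels at any exponent $q>1$.

We prove it here at $q=2$. Only the input dimension of $\Phi$ is restricted. Its output dimension and the partner $\Psi$
are arbitrary, and neither map has to preserve the trace.
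We also show that an entangled input can be optimal only in a degenerate situation, and we obtain a single-letter strong
converse bound on the classical capacity of every channel with qutrit input.
The additivity of the von Neumann entropy for qutrit channels is not settled by this work.

The result is equivalent to a norm compression inequality, stated in Section \ref{sec:main}.
At $q=2$ the bounds (\ref{old}) are identities, and they involve the off-diagonal blocks.
Our inequality uses only diagonal blocks, taken in all possible bases, since these are the quantities controlled
by $\nu_2$. Bounds of a similar shape for $2\times2$ block matrices were studied in \cite{king02,kr,kk,aud08}.

The proof writes the purity as a linear function of two copies of the input, as in \cite{glr}, and reduces the problem
to a map paired with its complex conjugate, a familiar pairing in this subject \cite{hw,conj}.
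The new steps are a factorisation of the gap in the resulting inequality as a difference of two squares, and a proof that
one of the factors is a positive combination of product states.
The latter property is preserved by all local congruences, so it deals with all Schmidt coefficients at once.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries\label{sec:prelim}}

All spaces are finite-dimensional. We write $|x|$ for the Euclidean norm, $E_{ij}$ for the matrix units, $\id$ for the
identity matrix, and $\|X\|_q=(\trace(X^*X)^{q/2})^{1/q}$.

By a $3\times3$ block matrix we mean $A=\sum_{i,j=1}^3E_{ij}\otimes A_{ij}$, with square blocks of a common size.
For $x\in\C^3$ let
$$
A[x]=(x\otimes\id)^*A(x\otimes\id)=\sum_{i,j}\bar x_ix_jA_{ij}.
$$
For a unit vector $x$ this is a diagonal block of $A$ in a rotated basis. We use the two compressions
$$
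\mu_q(A)=\max_{|x|=1}\|A[x]\|_q,\qquad
\beta_q(A)=\sup\Big\{\sum_k\|A[x_k]\|_q:\ \sum_kx_kx_k^*=\id\Big\},
$$
where the families $(x_k)$ are finite.

\begin{lemma}\label{lem:dual}
For every $3\times3$ block matrix $B$ there is a PSD $3\times3$ matrix $\rho$ with $\trace\rho=\beta_q(B)$ and
$\|B[x]\|_q\le x^*\rho x$ for all $x\in\C^3$.
\end{lemma}
\textit{Proof.}
For $Z\ge0$ let $f(Z)$ be the supremum of $\sum_k\|B[x_k]\|_q$ over all finite families with $\sum_kx_kx_k^*=Z$.
Then $0\le f(Z)\le\mu_q(B)\trace Z$. The function $f$ is positively homogeneous and superadditive, hence concave.
At the interior point $\id$ of its domain it has a Hermitian supergradient $\rho$:
$$
f(Z)\le f(\id)+\trace\rho(Z-\id),\qquad Z\ge0.
$$
The choices $Z=0$ and $Z=2\cdot\id$ give $\trace\rho=f(\id)=\beta_q(B)$.
Hence $\|B[x]\|_q\le f(xx^*)\le x^*\rho x$, which also shows that $\rho\ge0$.
\qed

By Choi's theorem \cite{choi}, $A$ is PSD if and only if the linear map defined by $\Phi(E_{ij})=A_{ij}$ is CP.
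Since $A[\bar x]=\Phi(xx^*)$, we then have $\mu_q(A)=\nu_q(\Phi)$.
Every CP map has a Stinespring representation, which also defines a \textit{complementary map} $\Phi^c$:
\be\label{stine}
\Phi(X)=\trace_2(VXV^*),\qquad \Phi^c(X)=\trace_1(VXV^*).
\ee
Here $V$ is a linear map into some $\C^n\otimes\C^l$, and $\trace_1$, $\trace_2$ are the partial traces.
The two marginals of the vector $Vx$ have the same non-zero eigenvalues, so that \cite{holevo,kmnr}
\be\label{compl}
\|\Phi^c(xx^*)\|_q=\|\Phi(xx^*)\|_q.
\ee

The \textit{flip} on $\C^n\otimes\C^n$ is given by $F(x\otimes y)=y\otimes x$. It satisfies
$$
\trace[F(X\otimes Y)]=\trace XY,\qquad \trace_2[(X\otimes X)F]=X^2,\qquad F=\sum_kG_k\otimes G_k,
$$
where $(G_k)$ is any orthonormal basis of the Hermitian matrices.
From now on $F$ without a subscript is the flip on $\C^3\otimes\C^3$, and $P_\pm=(\id\pm F)/2$ are the projectors on the
symmetric and antisymmetric subspaces. Their ranks are 6 and 3.

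Finally, let $\cC$ be the cone of finite sums of operators $xx^*\otimes xx^*$ with $x\in\C^3$.
Its elements are the \textit{separable} operators on the symmetric subspace.
The following test for membership is known. It combines the description of diagonal symmetric separable states
\cite{yu,tura} with a factorisation theorem of Maxfield and Minc \cite{mm}. We include the short proof.

\begin{lemma}\label{lem:diag}
Let $u_1,u_2,u_3$ be an orthonormal basis of $\C^3$, and put $u_{aa}=u_a\otimes u_a$ and
$u_{ab}=(u_a\otimes u_b+u_b\otimes u_a)/\sqrt2$ for $a<b$.
If $M$ is a real PSD $3\times3$ matrix with non-negative entries, then
\be\label{YM}
\sum_aM_{aa}\,u_{aa}u_{aa}^*+2\sum_{a<b}M_{ab}\,u_{ab}u_{ab}^*\;\in\;\cC.
\ee
In particular, $P_+\in\cC$.
\end{lemma}
\textit{Proof.}
We first show that $M$ is a sum of matrices $yy^T$ with entrywise non-negative $y$.
For $2\times2$ matrices the Cholesky decomposition does this, and that also covers the case where a diagonal entry of $M$
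vanishes. Otherwise, scale $M$ to have unit diagonal, and order the indices so that $M_{23}$ is the largest off-diagonal
entry. If $y$ is the first column of $M$, then $M-yy^T$ is PSD and has vanishing first row and column.
Its $(2,3)$ entry is $M_{23}-M_{12}M_{13}\ge0$, because $M_{12}\le1$. This brings us back to the $2\times2$ case.

It remains to treat $M=yy^T$. Let $x=\sum_a\sqrt{y_a}\,z_au_a$, where the $z_a$ are cube roots of unity. Then
$$
x\otimes x=\sum_ay_az_a^2\,u_{aa}+\sum_{a<b}\sqrt{2y_ay_b}\,z_az_b\,u_{ab}.
$$
The six monomials in $z$ are orthonormal with respect to the average over the 27 choices of $z$.
Hence the average of $xx^*\otimes xx^*$ is the operator in (\ref{YM}).
For the last statement, take $M_{aa}=1$ and $M_{ab}=1/2$ for $a\ne b$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Result\label{sec:main}}

\begin{theorem}\label{th:main}
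Let $A=[A_{ij}]$ and $B=[B_{ij}]$ be PSD $3\times3$ block matrices, with arbitrary and possibly different block sizes.
Then
\be\label{ineq}
\Big\|\sum_{i,j=1}^3A_{ij}\otimes B_{ij}\Big\|_2\le\mu_2(A)\,\beta_2(B).
\ee
\end{theorem}

The bound is attained for every $A$ and every prescribed value of $\beta_2(B)$.
To see this, let the unit vector $x$ achieve $\mu_2(A)$, and take $B_{ij}=\bar x_ix_jX$ with $X\ge0$.
Then $\beta_2(B)=\|X\|_2$, and the left-hand side equals $\|A[x]\otimes X\|_2$.

\begin{corollary}\label{co:mult}
Let $\Phi$ and $\Psi$ be CP maps of arbitrary dimensions. Every unit input vector $\psi$ of Schmidt rank at most three
satisfies
\be\label{rank3}
\|(\Phi\otimes\Psi)(\psi\psi^*)\|_2\le\nu_2(\Phi)\,\nu_2(\Psi).
\ee
If the input dimension of $\Phi$ is at most three, then
\be\label{mult2}
\nu_2(\Phi\otimes\Psi)=\nu_2(\Phi)\,\nu_2(\Psi),\qquad \nu_2(\Phi^{\otimes n})=\nu_2(\Phi)^n\quad(n\ge1).
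\ee
\end{corollary}
\textit{Proof.}
Write $\psi=\sum_{i=1}^3u_i\otimes v_i$, where the non-zero $u_i$ are orthonormal and $\sum_i|v_i|^2=1$.
The block matrices with $A_{ij}=\Phi(u_iu_j^*)$ and $B_{ij}=\Psi(v_iv_j^*)$ are PSD, and
$(\Phi\otimes\Psi)(\psi\psi^*)=\sum_{i,j}A_{ij}\otimes B_{ij}$.
Clearly $\mu_2(A)\le\nu_2(\Phi)$.
If $\sum_kx_kx_k^*=\id$, then $B[x_k]=\Psi(w_kw_k^*)$ with $w_k=\sum_i\overline{(x_k)_i}\,v_i$, and
$\sum_k|w_k|^2=\sum_i|v_i|^2=1$. Hence $\beta_2(B)\le\nu_2(\Psi)$, and (\ref{rank3}) follows from (\ref{ineq}).

If the input dimension of $\Phi$ is at most three, (\ref{rank3}) applies to every $\psi$, and product vectors give the
opposite inequality for the maximum. The statement on tensor powers follows by induction.
\qed

For a channel $\Phi$ with qutrit input, every output of $\Phi^{\otimes n}$ thus has R\'enyi entropy of order 2, and hence
von Neumann entropy, at least $-2n\log\nu_2(\Phi)$.
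Since Corollary \ref{co:mult} does not require trace preservation, it also applies to weighted norms.
The argument of Wilde, Winter and Yang \cite{wwy} then gives the following bound.

\begin{corollary}\label{co:cap}
Let $\Phi$ be a channel of input dimension at most three, let $\sigma>0$ be an output density matrix, and put
$$
\kappa=\max_{|x|=1}\|\sigma^{-1/4}\Phi(xx^*)\sigma^{-1/4}\|_2^2.
$$
Any code that sends one of $N$ equally likely messages through $\Phi^{\otimes n}$ has success probability at most
$(\kappa^n/N)^{1/2}$. In particular, the classical capacity of $\Phi$ is at most $\log\kappa$.
\end{corollary}
\textit{Proof.}
Let $\omega_m$ be the output for message $m$, let $D_m\ge0$ with $\sum_mD_m=\id$ be the decoding measurement, and put
$\tau=\sigma^{\otimes n}$. Applying (\ref{mult2}) to the CP map $X\mapsto\sigma^{-1/4}\Phi(X)\sigma^{-1/4}$, and using
convexity of the norm, we get $\|\tau^{-1/4}\omega_m\tau^{-1/4}\|_2^2\le\kappa^n$.
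Also $\|\tau^{1/4}D_m\tau^{1/4}\|_2^2\le\trace\tau D_m$, because $D_m\le\id$.
Two applications of the Cauchy--Schwarz inequality give
$$
\frac1N\sum_m\trace\omega_mD_m\le\frac{\kappa^{n/2}}N\sum_m(\trace\tau D_m)^{1/2}\le(\kappa^n/N)^{1/2}.
$$
\qed

The proof of Theorem \ref{th:main} also shows that entangled inputs are, as a rule, strictly worse than the best
product input.

\begin{theorem}\label{th:eq}
Let $\Phi$ and $\Psi$ be non-zero CP maps, with $\Phi$ of input dimension at most three.
If $\nu_2(\Phi\otimes\Psi)$ is attained at an entangled unit vector, then the input space of $\Phi$ contains a
two-dimensional subspace on whose unit vectors one of the functions $x\mapsto\Phi(xx^*)$ and $x\mapsto\Phi^c(xx^*)$
is constant.
\end{theorem}

We shall prove Theorem \ref{th:main} in a form that treats $A$ and $B$ alike: for all PSD $3\times3$ block matrices
$A,B$ and all $s_1,s_2,s_3\ge0$,
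\be\label{ineq2}
\Big\|\sum_{i,j}s_is_j\,A_{ij}\otimes B_{ij}\Big\|_2\le(s_1^2+s_2^2+s_3^2)\,\mu_2(A)\,\mu_2(B).
\ee
To deduce (\ref{ineq}), take $\rho$ from Lemma \ref{lem:dual} with $q=2$, let $\epsilon>0$, and diagonalise
$\rho+\epsilon\id=\sum_ks_k^2\,u_ku_k^*$ with $s_k>0$. With $\Phi(E_{ij})=A_{ij}$, put
$$
A'_{kl}=\Phi(u_ku_l^*),\qquad B'_{kl}=\frac{(u_k\otimes\id)^*B(u_l\otimes\id)}{s_ks_l}.
$$
Both block matrices are PSD, and $\mu_2(A')=\nu_2(\Phi)=\mu_2(A)$.
Moreover $B'[z]=B[x]$ with $x=\sum_kz_ku_k/s_k$, and $x^*\rho x\le|z|^2$. Hence $\mu_2(B')\le1$.
Applying $\Phi$ to the first tensor factor of $B=\sum_{k,l}s_ks_l\,u_ku_l^*\otimes B'_{kl}$ gives
$$
\sum_{i,j}A_{ij}\otimes B_{ij}=\sum_{k,l}s_ks_l\,A'_{kl}\otimes B'_{kl}.
$$
By (\ref{ineq2}), the 2-norm of this matrix is at most $(\beta_2(B)+3\epsilon)\mu_2(A)$. Now let $\epsilon\to0$.

Inequality (\ref{ineq2}) is proved in Sections \ref{sec:proof} to \ref{sec:anti}, and Theorem \ref{th:eq} at the end of
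Section \ref{sec:anti}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bound (\ref{ineq}) does not extend to large $q$ or to many blocks\label{sec:limits}}

In block matrix form, the example of Werner and Holevo \cite{wh} is $A=B=P_-$, that is,
$A_{ij}=(\delta_{ij}\id-E_{ji})/2$. For unit $x$ we have $A[x]=(\id-xx^*)/2$, so that $\mu_q(A)=2^{1/q-1}$ and
$\beta_q(A)=3\mu_q(A)$. On the other hand,
$$
\sum_{i,j}A_{ij}\otimes A_{ij}=\frac14\Big(\id+\sum_{i,j}E_{ij}\otimes E_{ij}\Big)
$$
has the eigenvalue 1 once and the eigenvalue $1/4$ eight times.
The $q$-norm version of (\ref{ineq}) would therefore require $4^q+8\le4\cdot3^q$. This is false at $q=5$, where the two
sides are 1032 and 972.

Nor can the number of blocks be arbitrary at $q=2$. By the proof of Corollary \ref{co:mult}, that would give
(\ref{mult}) at $q=2$ in all dimensions, contrary to \cite{hw}.

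%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem 1\label{sec:proof}}

By homogeneity, it suffices to assume $\mu_2(A)\le1$ and $\mu_2(B)\le1$, and to bound the left-hand side of
(\ref{ineq2}) by $\sum_is_i^2$. Let $\Phi(E_{ij})=A_{ij}$. By (\ref{compl}), our assumption on $A$ says that
\be\label{hyp}
\|\Phi(xx^*)\|_2=\|\Phi^c(xx^*)\|_2\le|x|^2,\qquad x\in\C^3.
\ee

We first encode $\Phi$ in a $9\times9$ matrix, whatever the size of the blocks.
Take $V$ from (\ref{stine}). On $(\C^n\otimes\C^l)^{\otimes2}$, let $F_n$ exchange the two factors $\C^n$ and let $F_l$
exchange the two factors $\C^l$. Define
$$
Q=(V\otimes V)^*F_n(V\otimes V).
$$
Since $(V\otimes V)F=F_nF_l(V\otimes V)$, we have $QF=(V\otimes V)^*F_l(V\otimes V)$.
Both $Q$ and $QF$ are Hermitian, so $Q$ commutes with $F$. Furthermore,
\bea
\trace[Q(X\otimes Y)]&=&\trace[\Phi(X)\Phi(Y)],\label{Q1}\\
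\trace[QF(X\otimes Y)]&=&\trace[\Phi^c(X)\Phi^c(Y)].\label{Q2}
\eea
Put $Q_\pm=QP_\pm$. Expanding $F_n$ in an orthonormal Hermitian basis $(G_k)$ shows that $Q$ is the sum of the tensor
squares of the Hermitian matrices $V^*(G_k\otimes\id)V$. Expanding $F_l$ gives a representation of the same kind for $QF$.
Consequently,
\be\label{squares}
Q_+=\frac12(Q+QF)=\sum_kH_k\otimes H_k
\ee
for finitely many Hermitian $3\times3$ matrices $H_k$. In general these are not PSD.

Let $S=\diag(s_1,s_2,s_3)$ and $W=S\otimes S$. On Hermitian $9\times9$ matrices define the symmetric bilinear form
$$
\langle X,Y\rangle=\trace[WXWY].
$$
It is non-negative when $X$ and $Y$ are both PSD.
Let $R$ be obtained from $B$ in the same way as $Q$ from $A$.
By (\ref{Q1}), $\trace A_{ij}A_{kl}$ is the matrix entry $Q_{jl,ik}$. The Cauchy--Schwarz inequality therefore gives
\bea
\Big\|\sum_{i,j}s_is_j\,A_{ij}\otimes B_{ij}\Big\|_2^2
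&=&\sum_{i,j,k,l}s_is_js_ks_l\,Q_{jl,ik}\,R_{jl,ik}\nonumber\\
&\le&\langle Q,Q\rangle^{1/2}\langle R,R\rangle^{1/2}.\label{cs}
\eea
As $A$ and $B$ satisfy the same hypotheses, it is enough to prove
\be\label{goal}
\langle Q,Q\rangle\le(\trace S^2)^2.
\ee

The right-hand side of (\ref{goal}) equals $\langle\id,\id\rangle$. Since $W$ commutes with $P_\pm$, the gap in
(\ref{goal}) splits into two differences of squares:
\bea
(\trace S^2)^2-\langle Q,Q\rangle
&=&\langle P_+-Q_+,\;P_++Q_+\rangle\nonumber\\
&&{}+\langle P_--Q_-,\;P_-+Q_-\rangle.\label{gap}
\eea
We show that each term is non-negative. The first is handled by the following statement, proved in Sections
\ref{sec:sym} and \ref{sec:M}.

\begin{proposition}\label{prop:sym}
Let $X=\sum_kH_k\otimes H_k$ with Hermitian $3\times3$ matrices $H_k$, and suppose that $XF=X$. Then
$$
X+\frac{\trace X}{6}\,P_+\;\in\;\cC.
$$
\end{proposition}

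By (\ref{squares}), this applies to $X=Q_+$.
Using Lemma \ref{lem:diag}, write $P_+=\sum_jw_jw_j^*\otimes w_jw_j^*$. Then (\ref{Q1}) and (\ref{hyp}) give
$$
\trace Q_+=\sum_j\|\Phi(w_jw_j^*)\|_2^2\le\sum_j|w_j|^4=\trace P_+=6.
$$
Thus $P_++Q_+$ is the sum of $Q_++(\trace Q_+/6)P_+$ and a non-negative multiple of $P_+$, and it belongs to $\cC$:
$$
P_++Q_+=\sum_jx_jx_j^*\otimes x_jx_j^*.
$$
Put $z_j=Sx_j$. The vectors $W(x_j\otimes x_j)=z_j\otimes z_j$ are symmetric, so by (\ref{Q1}) and (\ref{hyp}) again,
$$
\langle P_+-Q_+,\;P_++Q_+\rangle=\sum_j\Big(|z_j|^4-\|\Phi(z_jz_j^*)\|_2^2\Big)\ge0.
$$

The second term in (\ref{gap}) is non-negative because both of its arguments are PSD. This is proved in Section
\ref{sec:anti}:

\begin{proposition}\label{prop:anti}
Under the assumption (\ref{hyp}), $-P_-\le Q_-\le P_-$.
\end{proposition}

Given the two Propositions, we have (\ref{goal}), hence (\ref{ineq2}), and hence Theorem \ref{th:main}.

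%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separability on the symmetric subspace\label{sec:sym}}

To prove Proposition \ref{prop:sym}, we add a correction to each term $P_+(H_k\otimes H_k)$ that moves it into $\cC$.
The hypothesis $XF=X$ makes the corrections add up to a multiple of $P_+$.

Taking the partial trace of $XF=X$, and then the full trace, we find
\be\label{marg}
\sum_kH_k^2=\sum_k(\trace H_k)H_k,\qquad \sum_k\trace H_k^2=\sum_k(\trace H_k)^2=\trace X.
\ee
For a Hermitian $3\times3$ matrix $H$ define
\beas
C(H)&=&\frac{5}{12}\Big(H^2-(\trace H)H\Big)+\frac1{24}\Big(\trace H^2+(\trace H)^2\Big)\id,\\
Y(H)&=&P_+\Big(H\otimes H+C(H)\otimes\id+\id\otimes C(H)\Big).
\eeas
By (\ref{marg}), $\sum_kC(H_k)=(\trace X/12)\id$. Since $P_+X=X$, this gives
$$
\sum_kY(H_k)=X+\frac{\trace X}6\,P_+.
$$
It therefore suffices to show that $Y(H)\in\cC$ for every Hermitian $H$.

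Let $u_1,u_2,u_3$ be an orthonormal eigenbasis of $H$, let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be the vector of
eigenvalues, and put $t=\lambda_1+\lambda_2+\lambda_3$. The corresponding eigenvalues $c_a$ of $C(H)$ are given by
\be\label{ca}
24c_a=10\lambda_a^2-10t\lambda_a+|\lambda|^2+t^2.
\ee
The vectors $u_{ab}$, $a\le b$, of Lemma \ref{lem:diag} form an orthonormal basis of the symmetric subspace, and
$Y(H)u_{ab}=(\lambda_a\lambda_b+c_a+c_b)u_{ab}$.
Hence $Y(H)$ is the operator in (\ref{YM}) for the real symmetric matrix $M$ with entries
\be\label{M}
M_{aa}=\lambda_a^2+2c_a,\qquad M_{ab}=\frac12(\lambda_a\lambda_b+c_a+c_b)\quad(a\ne b).
\ee
By Lemma \ref{lem:diag}, it remains to check that $M$ has non-negative entries and is PSD, for every $\lambda\in\R^3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity of the matrix $M$\label{sec:M}}

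We begin with the off-diagonal entries. Put $r=\lambda_1+\lambda_2$, so that $t=r+\lambda_3$.
From (\ref{ca}) and (\ref{M}),
\beas
24M_{12}&=&12\lambda_1\lambda_2+5(\lambda_1^2+\lambda_2^2)-5tr+|\lambda|^2+t^2\\
&=&6r^2+\lambda_3^2-5tr+t^2\\
&=&2r^2-3r\lambda_3+2\lambda_3^2\;\ge\;0.
\eeas
The same holds for $M_{13}$ and $M_{23}$ by symmetry.

Next we show that $y^TMy\ge0$ for all $y\in\R^3$, which also covers the diagonal entries.
Let $e=(1,1,1)$, and introduce the scalars and vectors
$$
\eta=e\cdot y,\qquad D=\lambda\cdot y,\qquad
v=(\lambda_1y_1,\lambda_2y_2,\lambda_3y_3),\qquad w=ty-\eta\lambda.
$$
By (\ref{M}),
$$
y^TMy=\frac12|v|^2+\frac12D^2+\sum_ac_ay_a^2+\eta\sum_ac_ay_a.
$$
Inserting (\ref{ca}) gives
\bea
24\,y^TMy&=&22|v|^2-10\,v\cdot w+12D^2-10t\eta D\nonumber\\
&&{}+(|\lambda|^2+t^2)(|y|^2+\eta^2).\label{form}
\eea
For the last term we use Lagrange's identity
$$
(|\lambda|^2+t^2)(|y|^2+\eta^2)=(D+t\eta)^2+|w|^2+|y\times\lambda|^2.
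$$
Since $t=e\cdot\lambda$, we have $w=e\times(y\times\lambda)$. It follows that
$$
e\cdot w=0,\qquad |y\times\lambda|^2\ge\frac13|w|^2.
$$
As $e\cdot v=D$, we can write $v=v_0+(D/3)e$ with $v_0$ orthogonal to $e$.
Then $|v|^2=|v_0|^2+D^2/3$ and $v\cdot w=v_0\cdot w$. Substituting all this in (\ref{form}), we obtain
\beas
24\,y^TMy&\ge&22|v_0|^2-10\,v_0\cdot w+\frac43|w|^2+\frac{61}3D^2-8t\eta D+t^2\eta^2\\
&=&\frac43\Big|w-\frac{15}4v_0\Big|^2+\frac{13}4|v_0|^2+(t\eta-4D)^2+\frac{13}3D^2\;\ge\;0.
\eeas
Thus $M$ is PSD, and Proposition \ref{prop:sym} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The antisymmetric subspace and the case of equality\label{sec:anti}}

\textit{Proof of Proposition \ref{prop:anti}.}
Let $\xi\in\C^3\otimes\C^3$ be an antisymmetric unit vector. Its coefficient matrix is a non-zero skew-symmetric
$3\times3$ matrix, and so has rank two. Hence $\xi\in L\otimes L$ for a two-dimensional subspace $L$.
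The antisymmetric subspace of $L\otimes L$ is one-dimensional. For \textit{every} orthonormal basis $x,y$ of $L$, the vector
$\xi$ is therefore equal to $(\id-F)(x\otimes y)/\sqrt2$ up to a phase. By (\ref{Q1}) and (\ref{Q2}),
\bea
\xi^*Q\xi&=&(x\otimes y)^*(Q-QF)(x\otimes y)\nonumber\\
&=&\trace[\Phi(xx^*)\Phi(yy^*)]-\trace[\Phi^c(xx^*)\Phi^c(yy^*)].\label{wedge}
\eea
Each of these traces is the inner product of two PSD matrices of 2-norm at most 1, and so lies in $[0,1]$.
Hence $|\xi^*Q\xi|\le1$.
\qed

This completes the proof of Theorem \ref{th:main}.

\textit{Proof of Theorem \ref{th:eq}.}
Scale the maps so that $\nu_2(\Phi)=\nu_2(\Psi)=1$. Let $\psi=\sum_{i=1}^rs_i\,u_i\otimes v_i$, with $s_i>0$ and
$r\in\{2,3\}$, be the Schmidt decomposition of an entangled optimal unit vector.
If $r=2$, put $s_3=0$ and $u_3=v_3=0$.
We apply Section \ref{sec:proof} to $A_{ij}=\Phi(u_iu_j^*)$ and $B_{ij}=\Psi(v_iv_j^*)$, identifying the span of
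$u_1,\dots,u_r$ with $\C^r\subseteq\C^3$.

The left-hand side of (\ref{cs}) equals 1, and both factors on the right are at most 1 by (\ref{goal}).
Thus $\langle Q,Q\rangle=1$, and both non-negative terms in (\ref{gap}) vanish.
Let $K$ be the antisymmetric subspace of $\C^r\otimes\C^r$, which is non-zero.
The operator $W$ restricts to a positive definite operator on $K$, and it vanishes on the antisymmetric vectors
orthogonal to $K$. As the second term in (\ref{gap}) is zero, the compressions of the PSD matrices $P_--Q_-$ and
$P_-+Q_-$ to $K$ cannot both be positive definite. Hence some unit vector $\xi\in K$ has $\xi^*Q\xi=\pm1$.

Let $L\subseteq\C^r$ be the two-dimensional subspace associated with $\xi$.
If the sign is $+$, then (\ref{wedge}) forces $\trace[\Phi(xx^*)\Phi(yy^*)]=1$ for every orthonormal basis $x,y$ of $L$.
Both matrices have 2-norm at most 1, so they coincide. Their sum is the image under $\Phi$ of the projector on $L$,
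which does not depend on the basis. Therefore $\Phi(xx^*)$ is the same for all unit vectors $x\in L$.
If the sign is $-$, the same argument applies to $\Phi^c$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Remark}

The relations (\ref{cs}) and (\ref{gap}) hold for any number $d$ of block rows. They give multiplicativity at $q=2$ for
any two maps of input dimension $d$, normalised to $\nu_2=1$, for which $P_++Q_+$ is separable and $\|Q_-\|_\infty\le1$.
What is special about $d=3$ is that both conditions are automatic.

For $d=4$ both of our arguments break down. An antisymmetric vector need no longer lie in $L\otimes L$ for a plane $L$.
The analogue of Proposition \ref{prop:sym}, in which 6 is replaced by $\trace P_+=10$, is false.
Indeed, let $J_{ab}={\rm i}(E_{ab}-E_{ba})$ and
$$
X=\frac12\Big(\id\otimes\id+\sum_{a<b}J_{ab}\otimes J_{ab}\Big)=P_+-\frac12\sum_{a,b=1}^4E_{ab}\otimes E_{ab}.
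$$
Then $XF=X$ and $\trace X=8$, but $X$ has the eigenvalue $-1$, so $X+\frac8{10}P_+$ is not even PSD.
This limits the method and is not a counterexample to multiplicativity.
The smallest input dimension in which (\ref{mult}) fails at $q=2$ is now known to be at least four. Its value remains
open, as does the validity of (\ref{mult}) for all qutrit channels when $1<q<2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
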